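\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GSpin}{\operatorname{GSpin}}
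\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title[Theta lifts and holomorphic projection]{Regularized theta lifts over totally real fields and holomorphic projection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bruinier's theorem that weakly holomorphic Whittaker forms over a totally real field lift to meromorphic modular forms on orthogonal groups. The meromorphic continuation of the regularized theta integral and its differential equation both follow from one identity for the holomorphic projection of Hilbert modular forms. No harmonic analysis on the orthogonal group or on its Shimura variety is needed.
\end{abstract}

\maketitle

\section{Introduction}

Borcherds' theta lift \cite{Bo1} turns elliptic modular forms with a pole at the cusp into meromorphic modular forms on orthogonal groups with explicitly known divisor. Over a totally real field other than $\Q$, the Koecher principle rules out such input. Bruinier \cite{Br2} found a substitute, the weakly holomorphic Whittaker forms, and extended Borcherds' theorem to them. The purpose of this paper is to give a simpler proof of his result.

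To state it, let $F$ be a totally real field of degree $d$, and let $(V,Q)$ be a quadratic space over $F$ of signature
\[
((n,2),(n+2,0),\dots,(n+2,0)),\qquad n\geq 1.
\]
As in \cite[Section 6]{Br2}, we suppose that the Witt rank of $V$ is less than $n$, which is no restriction if $d>1$ or $n>2$. Let $L\subset V$ be any even $\calO_F$-lattice, with dual $L'$. Put $H=\Res_{F/\Q}\GSpin(V)$, let $K\subset H(\hat\Q)$ be a compact open subgroup that preserves $L$ and acts trivially on $L'/L$, and let $X_K$ be the associated Shimura variety.

A harmonic Whittaker form $f$ is given by finitely many coefficients $c(m,\mu)$, where $m\in F$ is totally positive and $\mu\in L'/L$. It determines a special divisor $Z(f)$, a regularized theta integral $\Phi(z,h,f)$, and a linear combination $B(f)$ of coefficients of an Eisenstein series. The definitions are recalled in Section \ref{sect:3}.

\begin{theorem}[{Bruinier \cite[Theorems 1.3 and 6.8]{Br2}}]
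\label{thm:main}
If $f$ is a weakly holomorphic Whittaker form with $c(m,\mu)\in\Z$, then there is a function $\Psi(z,h,f)$ such that:
\begin{enumerate}
\item[(i)] $\Psi$ is a meromorphic modular form for $H(\Q)$ of level $K$ and weight $-B(f)$, whose multiplier system is unitary and of finite order.
\item[(ii)] $\dv(\Psi)=Z(f)$.
\item[(iii)] $-\log\|\Psi(z,h,f)\|_{Pet}^2=\Phi(z,h,f)$.
\end{enumerate}
\end{theorem}

The function $\Phi$ is defined by analytic continuation in a parameter $s$. In \cite{Br2} it is expressed by the secondary spherical functions of Oda and Tsuzuki \cite{OT}. Their equation of currents yields a spectral expansion on $X_K$, and hence a continuation, first as a distribution and then as a function. Next, $dd^c\Phi$ is computed by the method of \cite{BF}, using Stokes' theorem for regularized integrals and the Siegel--Weil formula. Finally, the multiplier system is controlled by a theorem of Margulis if $n>2$, and by the modularity of special divisors in the Chow group if $n\leq 2$. For compact $X_K$ one can instead start from the modularity theorem of Yuan, Zhang, and Zhang \cite{YZZ}. That route rests on the cohomological theory of Kudla and Millson \cite{KM}, and it still needs the analysis of \cite{OT} to obtain (iii).

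We work at a fixed point $z$ and do the analysis on the Hilbert modular group. Let $g$ be a square integrable form of parallel weight $n/2+1$ which is holomorphic in all variables but the first. Let $I(g,\sigma)$ be the normalized Mellin transform of one of its Fourier coefficients. Integration by parts gives
\begin{equation}
\label{eq:key}
I(g,\sigma)=I\big(\nu(\Delta+\nu)^{-1}g,\,\sigma+1\big),\qquad \nu=\sigma(\sigma-n/2),
\end{equation}
where $\Delta$ is the Laplacian. This continues $I(g,\sigma)$ to $\sigma=n/2$. At that point $\nu(\Delta+\nu)^{-1}$ becomes the projection to cusp forms, and cusp forms are annihilated by $f$ (see Section \ref{sect:4}). In Section \ref{sect:5} we apply this to a theta series depending on a tangent vector at $z$. The sum over an orthonormal frame gives the continuation of $\Phi$, and a single tangent vector gives $dd^c\Phi$. The argument is the same for all $n$ and $d$, whether or not $X_K$ is compact. Nothing is ever integrated over $X_K$.

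In Section \ref{sect:6} we show that the multiplier system has finite order. For $n>2$ this follows from Kazhdan's property (T), which also shows that $B(f)$ is rational. For $n\leq 2$ we restrict a modular form from a larger domain. Chow groups and generating series of divisors do not occur.

No result of \cite{Br2} is used. Besides standard facts on theta series, elliptic operators, and arithmetic quotients, we quote property (T), Shimura's Galois action on Hilbert modular forms (for $n\leq 2$ only), and the holomorphy of the Eisenstein series that defines $B(f)$.

Several of the ideas have a history. Identity \eqref{eq:key} is a dual form of Selberg's continuation of Poincar\'e series by the resolvent \cite{Se}. Holomorphic projection is due to Sturm \cite{St}. Its comparison with a Green kernel, as in Proposition \ref{prop:compare}, goes back to Gross and Zagier \cite{GZ}; see \cite{Qi}, \cite{Gu} for unitary groups. Ehlen and Sankaran \cite{ES} relate the Green functions of Kudla and Bruinier by holomorphic projection, and \cite{MZ} extends this to totally real fields. In those works the automorphic Green function is given beforehand, whereas here its existence and its properties are deduced from the projection. The passage from $\Phi$ to $\Psi$ is that of \cite{Br1}, \cite{Br2}. The embedding trick and the duality with formal power series are due to Borcherds \cite{Bo1}, \cite{Bo2}, the division by theta series without common zero is taken from \cite{YZZ}, and Lemma \ref{lem:rat} follows the idea of McGraw \cite{McG}.

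\section{Quadratic spaces and modular forms}
\label{sect:2}

Our conventions are those of \cite{Br2}. We denote the different and the discriminant of $F$ by $\frakd$ and $D$. Images under the real embeddings of $F$ are indicated by subscripts $1,\dots,d$, so that $V_1$ has signature $(n,2)$. The bilinear form satisfies $(\lambda,\lambda)=2Q(\lambda)$. For $\lambda\in V$ and $x\in V_1\otimes\C$ we abbreviate $(\lambda_1,x)$ to $(\lambda,x)$. That $L$ is even means $Q(L)\subset\frakd^{-1}$, and $L'$ is the dual of $L$ for $\tr(\cdot,\cdot)$.

Fix isotropic vectors $a,b\in V_1$ with $(a,b)=1$, and put
\[
\calH=\{z\in (a^\perp\cap b^\perp)\otimes\C;\; Q(\Im z)<0\},\qquad w=w(z)=z+a-Q(z)b .
\]
With $y=\Im z$ and $|y|^2=-(y,y)$ we have $(w,w)=0$ and $(w,\bar w)=-2|y|^2$. So the real and imaginary parts of $w$ span a negative plane in $V_1$. Its orthogonal complement $z^\perp$ is positive definite of dimension $n$. For $\lambda\in V$, the value of $Q$ on the projection of $\lambda_1$ to $z^\perp$ is $Q(\lambda_1)+R(\lambda,z)$, where
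\begin{equation}
\label{eq:R}
R(\lambda,z)=\frac{|(\lambda,w)|^2}{2|y|^2}.
\end{equation}
The group $\SO(V_1)$ acts on $\calH$ by $\gamma w(z)=j(\gamma,z)w(\gamma z)$.

The domain $\calH$ has two components, both convex. Let $\calH^+$ be one of them. Let $\Gamma_L\subset\SO(V)$ be the group of elements that preserve $\calH^+$ and $L$ and act trivially on $L'/L$. It is a lattice in the identity component of $\SO(V_1)$.

A meromorphic function $\Psi$ on $\calH^+$ is a modular form for $\Gamma_L$ of weight $l\in\R$ with unitary multiplier system if, for each $\gamma\in\Gamma_L$, the functions $\Psi(\gamma z)$ and $j(\gamma,z)^l\Psi(z)$ agree up to a constant of modulus one. By the open mapping theorem, this is equivalent to the invariance of $\|\Psi\|_{Pet}=|\Psi|\,|y|^l$. The multiplier system has finite order if some power $\Psi^N$ has integral weight and trivial multiplier system. Modular forms of level $K$ are defined likewise, with $H(\Q)$ acting on $\calH\times H(\hat\Q)/K$.

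By the hypothesis on the Witt rank, the boundary of the Baily--Borel compactification \cite{BB} of $\Gamma_L\bs\calH^+$ is empty or has codimension at least $2$. Hence meromorphy at the boundary is automatic (the Koecher principle). We also note the following consequence.

\begin{lemma}
\label{lem:max}
A smooth $\Gamma_L$-invariant plurisubharmonic function on $\calH^+$ is constant.
\end{lemma}

\begin{proof}
Cut the compactification by $n-1$ general hypersurfaces of large degree through two given points of $\Gamma_L\bs\calH^+$. This gives a connected compact curve which misses the boundary, and the maximum principle applies to it.
\end{proof}

\section{Whittaker forms and theta functions}
\label{sect:3}

Here we recall the objects occurring in Theorem \ref{thm:main} and introduce the theta series used in the proof. We write $\tau=u+iv\in\H^d$, $\norm(v)=v_1\cdots v_d$, and $q^m=e(\tr(m\tau))$, where $e(x)=e^{2\pi ix}$. Throughout,
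\[
\kappa=\frac n2+1,\qquad \sigma=\frac s2+\frac n4 .
\]
Thus $s=n/2$ corresponds to $\sigma=n/2$.

The metaplectic cover of $\SL_2(\calO_F)$ acts on $\C[L'/L]=\bigoplus_\mu\C\chi_\mu$ by the unitary Weil representation $\rho_L$, see \cite{We}. For $T_\beta=\kzxz{1}{\beta}{0}{1}$ and $S=\kzxz{0}{-1}{1}{0}$ we have
\begin{equation}
\label{eq:weil}
\rho_L(T_\beta)\chi_\mu=e(\tr \beta Q(\mu))\chi_\mu,\qquad
\rho_L(S)\chi_\mu=\text{const}\cdot\sum_{\eta\in L'/L}e(-\tr(\mu,\eta))\chi_\eta .
\end{equation}
Let $S_{\kappa,\rho_L}$ be the space of cusp forms of parallel weight $\kappa$ for $\rho_L$.

\subsection{Whittaker forms}

An index $(m,\mu)$ will always consist of $\mu\in L'/L$ and a totally positive $m\in Q(\mu)+\frakd^{-1}$. In terms of Kummer's function $M$ and the variable $t=4\pi m_1v_1$, the basic Whittaker forms of \cite[Section 4]{Br2} are
\[
f_{m,\mu}(\tau,s)=\Bigg(\prod_{j=2}^d\frac{(4\pi m_j)^{\kappa-1}}{\Gamma(\kappa-1)}\Bigg)\,
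k_\sigma(t)\,e^{t}\,e(-\tr(m\bar\tau))\chi_\mu,
\]
where
\begin{equation}
\label{eq:k}
k_\sigma(t)=\frac{t^\sigma e^{-t}}{\Gamma(s+1)}\,M(\sigma+1-n/2,\,s+1,\,t).
\end{equation}
A {\em harmonic Whittaker form} is the value $f$ at $s=n/2$ of a finite sum $f(\tau,s)=\sum c(m,\mu)f_{m,\mu}(\tau,s)$. We pair it with formal series $g=\sum b(m,\mu)q^m\chi_\mu$ by
\[
\{g,f\}=\sum_{m,\mu}c(m,\mu)b(m,\mu).
\]
It is {\em weakly holomorphic} if $\{g,f\}=0$ for all $g\in S_{\kappa,\rho_L}$. (In \cite{Br2} this is phrased as the vanishing of the combination $\xi_k(f)$ of Poincar\'e series. By Petersson's coefficient formula, see \cite{Lu}, the two conditions are the same.)

For $\lambda\in L'$ we put $c(\lambda)=c(Q(\lambda),\lambda+L)$ if $Q(\lambda)\gg0$, and $c(\lambda)=0$ otherwise. The special divisor of $f$ is given on $\calH$ by the locally finite sum
\[
Z(f)=\sum_{\lambda\in L'}c(\lambda)\dv(\lambda,w(z)).
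\]
The Siegel theta function is $\Theta_S(\tau,z)=v_1\sum_{\lambda\in L'}e^{-4\pi v_1R(\lambda,z)}q^{Q(\lambda)}\chi_\lambda$. For large $\Re(s)$ one sets
\begin{equation}
\label{eq:Phi}
\Phi(z,s,f)=\frac1{\sqrt D}\int_{\R_{>0}^d}\Big(\int_{\calO_F\bs\R^d}\langle f(\tau,s),\Theta_S(\tau,z)\rangle\,du\Big)(v_2\cdots v_d)^{\kappa}\,\frac{dv}{\norm(v)^2},
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the standard bilinear pairing. The {\em regularized theta lift} $\Phi(z,f)$ is the constant term at $s=n/2$ of the meromorphic continuation, whose existence we prove below.

These are the objects of Theorem \ref{thm:main} at $h=1$. For general $h\in H(\hat\Q)$ one replaces $L$ by $hL$, identifying the discriminant groups by means of $h$. The resulting $Z(f)$ and $\Phi(z,h,f)$ are visibly invariant under $H(\Q)$ and $K$.

\subsection{Theta functions and Eisenstein series}

Let $\omega$ be the adelic Weil representation. Let $E_L$ be the Eisenstein series of weight $\kappa$ whose $\mu$-component is attached to the standard section with finite part $g\mapsto(\omega(g)\chi_\mu)(0)$, evaluated at $s=n/2$. Under our hypothesis on $V$, it is a holomorphic modular form for $\rho_L$. This is clear for $n>2$, where the series converges absolutely. For $n\leq 2$ see \cite{Sh2} if $d>1$, and \cite{Ku} if $d=1$. One writes
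\[
E_L(\tau)=\chi_0+\sum_{m,\mu}B(m,\mu)q^m\chi_\mu,\qquad B(f)=\sum_{m,\mu}c(m,\mu)B(m,\mu).
\]

For $x\in z^\perp\otimes\C$ we put $|x|^2=(x,\bar x)$ and
\begin{equation}
\label{eq:theta}
\Theta(\tau,z,x)=\sum_{\lambda\in L'}\big(4\pi v_1|(\lambda,x)|^2-|x|^2\big)e^{-4\pi v_1R(\lambda,z)}q^{Q(\lambda)}\chi_\lambda .
\end{equation}
The underlying Schwartz function is the Gaussian times a sum of second Hermite polynomials in the positive directions $\Re x$ and $\Im x$. Its weight at the first place is therefore $(n-2)/2+2=\kappa$, and $\Theta$ transforms with parallel weight $\kappa$ and representation $\rho_L$. It is holomorphic in $\tau_2,\dots,\tau_d$. (It is the theta form of \cite{KM} evaluated on a tangent vector, but we only need its transformation law.)

\begin{lemma}
\label{lem:theta}
The form $\tilde\Theta(\cdot,z,x)=\Theta(\cdot,z,x)+|x|^2E_L$ has finite Petersson norm, and it is continuous in $(z,x)$ for this norm.
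\end{lemma}

\begin{proof}
The term $\lambda=0$ of the adelic theta series of a Schwartz function $\varphi$ is $(\omega(g)\varphi)(0)$. For $\Theta$, this is the section that induces $-|x|^2E_L$. The constant term of an Eisenstein series is the sum of the inducing section and its image under the intertwining operator. In the coordinates at any cusp, the former is constant and the latter is a multiple of $\norm(v)^{-n/2}$. Since $E_L$ is holomorphic, this multiple is zero. So at each cusp the term $\lambda=0$ cancels the constant term of $|x|^2E_L$. The sum of the remaining terms decays exponentially on Siegel sets, locally uniformly in $(z,x)$.
\end{proof}

\section{Holomorphic projection}
\label{sect:4}

Let $L^2_\kappa$ be the Hilbert space of forms of parallel weight $\kappa$ for $\rho_L$ with finite Petersson norm. As $\kappa>1$, its holomorphic elements are the cusp forms. Let $\pr$ be the orthogonal projection to $S_{\kappa,\rho_L}$. Let $\calA\subset L^2_\kappa$ be the closed subspace of forms that are holomorphic in $\tau_2,\dots,\tau_d$.

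Fix an index $(m,\mu)$. The corresponding term in the Fourier expansion of $g\in\calA$ has the shape $a_g(t)q^m\chi_\mu$ with $t=4\pi m_1v_1$. We define
\[
I(g,\sigma)=I_{m,\mu}(g,\sigma)=\frac1{\Gamma(\sigma)}\int_0^\infty a_g(t)e^{-t}t^{\sigma-1}\,dt .
\]
If $g$ is holomorphic, this is its Fourier coefficient, for every $\sigma$.

\begin{theorem}
\label{thm:proj}
For some $0<\eps<1/4$, the map $\sigma\mapsto I_{m,\mu}(\cdot,\sigma)$ continues to a holomorphic function on $\Re(\sigma)>n/2-\eps$ with values in the bounded linear forms on $\calA$. The value $I_{m,\mu}(g,n/2)$ is the $(m,\mu)$-th coefficient of $\pr(g)$.
\end{theorem}

The proof needs two lemmas of a standard kind. The first is Hecke's estimate in the mean.

\begin{lemma}
\label{lem:hecke}
For $\Re(\sigma)>\kappa/2$ the integral $I(g,\sigma)$ converges absolutely. It defines a bounded linear form on $\calA$ that is holomorphic in $\sigma$.
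\end{lemma}

\begin{proof}
For $T>0$ consider the set of $\tau$ with $T\leq t\leq 2T$, with $1\leq v_j\leq 2$ for $j\geq2$, and with $u$ in a fundamental parallelotope for $\calO_F$. Suppose that it contains $\tau$ and $\gamma\tau$, where $\gamma\in\SL_2(\calO_F)$ has lower row $(\alpha,\beta)$. Then $|\alpha_j\tau_j+\beta_j|^2\leq2$ for all $j$. Given $\tau$, this leaves $O(1+1/T)$ choices for $\alpha$, then $O(1)$ choices for $\beta$, and then at most one for $\gamma$. So the set covers the Hilbert modular variety $O(1+1/T)$ times, and Bessel's inequality gives
\[
\int_T^{2T}|a_g(t)|^2e^{-t}t^{\kappa-2}\,dt\ll(1+1/T)\|g\|^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\int_T^{2T}|a_g(t)e^{-t}t^{\sigma-1}|\,dt\ll T^{\Re(\sigma)-\kappa/2}(1+T)^{1/2}e^{-T/2}\|g\|,
\]
locally uniformly in $\sigma$. Now sum over $T\in2^\Z$.
\end{proof}

Let $L_j=-2iv_j^2\,\partial/\partial\bar\tau_j$ be the lowering operators, and let
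\[
\Delta=\sum_jL_j^*L_j=\sum_j\Big(-v_j^2(\partial_{u_j}^2+\partial_{v_j}^2)+i\kappa v_j(\partial_{u_j}+i\partial_{v_j})\Big).
\]
Since the metric is complete, $\sum_jL_j^*L_j$ is essentially self-adjoint on smooth compactly supported forms, in every weight. On $L^2_\kappa$ it is non-negative with kernel $S_{\kappa,\rho_L}$.

\begin{lemma}
\label{lem:gap}
(i) The resolvent of $\Delta$ preserves $\calA$.

(ii) For some $\delta>0$, the spectrum of $\Delta$ does not meet $(0,\delta)$.
\end{lemma}

\begin{proof}
(i) Let $g\in\calA$, $\nu\notin\R$, $g'=(\Delta+\nu)^{-1}g$, and $j\geq 2$. We have $L_j\Delta=(\Delta'+\kappa-2)L_j$, where $\Delta'$ is the Laplacian in the lowered weight. So the square integrable form $L_jg'$ is killed by $\Delta'+\kappa-2+\nu$. It vanishes because $\nu$ is not real. Real $\nu$ are covered by continuity.

(ii) In a neighborhood $\norm(v)>T$ of any cusp, write $g=\norm(v)^{(1-\kappa)/2}\sum_\xi g_\xi(v)e(\tr\xi u)$, where $\xi$ runs through a fractional ideal. The Petersson measure becomes $du\,dv/\norm(v)$, and $\Delta$ acts on $g_\xi$ by
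\[
-\sum_j(v_j\partial_{v_j})^2+\sum_j\Big(\big(2\pi\xi_jv_j-\tfrac\kappa2\big)^2+\tfrac14-\tfrac\kappa2\Big).
\]
The first term is a non-negative operator. The second equals $dn^2/16$ for $\xi=0$. For $\xi\neq0$ and large $T$ it is even larger, since $\prod_j|\xi_jv_j|$ is at least a constant times $T$. Hence $(\Delta g,g)\geq\frac1{16}\|g\|^2$ for $g$ supported near the cusps.

If $0$ were in the essential spectrum, there would be an orthonormal sequence $g_i$ with $\Delta g_i\to0$. By ellipticity and Rellich's lemma, the $g_i$ and their first derivatives tend to $0$ in $L^2$ on compact sets. Take a smooth cut-off function $\psi$ supported near the cusps and equal to $1$ outside a compact set. Then $\|\psi g_i\|\to1$ and $\Delta(\psi g_i)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
On the coefficient $a_g$ the Laplacian acts by
\[
\calD=-t^2\partial_t^2-(\kappa-t)t\,\partial_t ,
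\]
which is symmetric for the measure $e^{-t}t^{\kappa-2}dt$. Let $\sigma$ be real and large. Put $p=\sigma-n/2$ and $\nu=\sigma p$, so that
\[
(\calD+\nu)t^p=p\,t^{p+1}.
\]
For $g\in\calA$, the form $g'=(\Delta+\nu)^{-1}g$ lies in $\calA$, and $a_g=(\calD+\nu)a_{g'}$. Consequently,
\[
\Gamma(\sigma)I(g,\sigma)=\int_0^\infty a_g\,t^p\,e^{-t}t^{\kappa-2}\,dt
=p\int_0^\infty a_{g'}\,t^{p+1}\,e^{-t}t^{\kappa-2}\,dt
=\nu\,\Gamma(\sigma)I(g',\sigma+1).
\]
To justify the integration by parts, replace $t^p$ by $\psi(\log(t)/N)t^p$, where $\psi\in C_c^\infty(\R)$ equals $1$ near $0$. The derivatives of $\psi$ contribute $O(N^{-1})\int_0^\infty|a_{g'}|(1+t)e^{-t}t^{\sigma-1}dt$, which tends to $0$ as $N\to\infty$ by Lemma \ref{lem:hecke}. This proves \eqref{eq:key}.

By Lemma \ref{lem:gap}, the operator $\nu(\Delta+\nu)^{-1}$ on $\calA$ is holomorphic in $\nu\notin(-\infty,-\delta]$, with value $\pr$ at $\nu=0$. If $\eps$ is small and $\Re(\sigma)>n/2-\eps$, then $\nu=(\sigma-n/4)^2-n^2/16$ avoids this half-line, and $\Re(\sigma)+1>\kappa/2$. So the right hand side of \eqref{eq:key} is the required continuation. Its value at $\sigma=n/2$ is $I(\pr(g),\kappa)$, the coefficient of $\pr(g)$.
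\end{proof}

\section{The theta lift and meromorphic modular forms}
\label{sect:5}

From now on $f$ is weakly holomorphic with integral coefficients. In this section we construct $\Psi$ on $\calH^+$. Sums over $\lambda$ extend over the $\lambda\in L'$ with $c(\lambda)\neq0$, and we put
\[
r=r(\lambda,z)=R(\lambda,z)/Q(\lambda_1)\geq0 .
\]
For $T\geq 1$, the number of such $\lambda$ with $r\leq T$ is $O(T^{(n+1)/2})$, locally uniformly in $z$. Indeed, their coordinates in an orthogonal basis of $V$ lie in a fixed fractional ideal, are $O(\sqrt T)$ at the first place, and are bounded at the other places. Moreover, $Q(\lambda)$ takes finitely many values, and together with $n+1$ coordinates it determines the last one up to sign.

The elementary function
\[
\phi_\sigma(r)=\int_r^\infty(1+t)^{-\sigma}\,\frac{dt}t
\]
is $O(r^{-\Re(\sigma)})$, and $\phi_\sigma(r)+\log r$ is smooth at $r=0$. By the above count, the series
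\begin{align*}
\zeta(z,\sigma)&=\sum_\lambda c(\lambda)(1+r)^{-\sigma},\qquad\qquad
G(z,\sigma)=\sum_\lambda c(\lambda)\phi_\sigma(r),\\
J(z,x,\sigma)&=\sum_\lambda c(\lambda)\Big(\frac{\sigma|(\lambda,x)|^2}{Q(\lambda_1)(1+r)^{\sigma+1}}-\frac{|x|^2}{(1+r)^{\sigma}}\Big),\qquad x\in z^\perp\otimes\C,
\end{align*}
converge locally uniformly for $\Re(\sigma)>(n+1)/2$. For $J$ we have used $|(\lambda,x)|^2\leq2Q(\lambda_1)(1+r)|x|^2$. For $G$, and likewise for $\Phi$, we exclude the points $z$ at which some $r$ vanishes.

\begin{proposition}
\label{prop:cont}
The functions $J$, $(2\sigma-n)\zeta$, and $(2\sigma-n)G$ continue holomorphically to $\Re(\sigma)>n/2-\eps$. The continuations are jointly continuous in all variables, and
\begin{equation}
\label{eq:value}
J(z,x,n/2)=-B(f)|x|^2,\qquad \Res_{\sigma=n/2}G(z,\sigma)=-B(f).
\end{equation}
\end{proposition}

\begin{proof}
Termwise integration of \eqref{eq:theta} gives
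\[
J(z,x,\sigma)=\sum_{m,\mu}c(m,\mu)I_{m,\mu}\big(\tilde\Theta(\cdot,z,x),\sigma\big)-B(f)|x|^2 .
\]
Lemma \ref{lem:theta} and Theorem \ref{thm:proj} provide the continuation of the sum. Its value at $n/2$ is $\{\pr\tilde\Theta,f\}$, which is zero because $f$ is weakly holomorphic.

For an orthonormal basis $x_1,\dots,x_n$ of $z^\perp$ we have $\sum_i(\lambda,x_i)^2=2Q(\lambda_1)(1+r)$. Moreover, $\phi_\sigma(r)-\phi_{\sigma+1}(r)=\sigma^{-1}(1+r)^{-\sigma}$. Hence
\begin{equation}
\label{eq:rec}
(2\sigma-n)\zeta(z,\sigma)=\sum_iJ(z,x_i,\sigma),\qquad G(z,\sigma)=\sigma^{-1}\zeta(z,\sigma)+G(z,\sigma+1).
\end{equation}
As $G(z,\sigma+1)$ converges for $\Re(\sigma)>(n-1)/2$, the remaining assertions follow.
\end{proof}

Let $G_0(z)$ be the constant term of $G(z,\sigma)$ at $\sigma=n/2$. Since $G$ is real for real $\sigma$, both $G_0(z)$ and $B(f)$ are real.

\begin{proposition}
\label{prop:compare}
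The integral \eqref{eq:Phi} converges for $\Re(\sigma)>(n+1)/2$ and continues meromorphically to $\Re(\sigma)>n/2-\eps$. The difference $\Phi(z,f)-G_0(z)$ is a real constant.
\end{proposition}

\begin{proof}
The integral over $u$ selects the $\lambda$ with $c(\lambda)\neq0$, and the integrals over $v_2,\dots,v_d$ cancel the product in the definition of $f_{m,\mu}$. What remains is
\[
\Phi(z,s,f)=\sum_\lambda c(\lambda)\int_0^\infty k_\sigma(t)e^{-tr}\,\frac{dt}t .
\]
Differentiating in $r$ and integrating by parts, we also see that
\[
\phi_\sigma(r)=\int_0^\infty k^0_\sigma(t)e^{-tr}\,\frac{dt}t,\qquad
k^0_\sigma(t)=\frac1{\Gamma(\sigma)}\int_0^te^{-\xi}\xi^{\sigma-1}d\xi=\frac{t^\sigma e^{-t}}{\Gamma(\sigma+1)}M(1,\sigma+1,t).
\]
Recall that $M(\alpha,\beta,t)$ is $1+O(t)$ at $0$ and $O(e^tt^{\Re(\alpha-\beta)})$ at $\infty$, see \cite[Chapter 13]{AS}. So $k_\sigma(t)=O(t^{\Re(\sigma)})$ on $(0,\infty)$, which gives the convergence. Put $C(\sigma)=\Gamma(\sigma+1)/\Gamma(s+1)$. By \eqref{eq:k}, the difference $k_\sigma-C(\sigma)k^0_\sigma$ is $O(t^{\Re(\sigma)+1})$ on $(0,\infty)$, locally uniformly in $\sigma$, and it vanishes identically at $\sigma=s=n/2$. Thus
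\[
\Phi(z,s,f)-C(\sigma)G(z,\sigma)
\]
is a series with terms $O(r^{-\Re(\sigma)-1})$. It is holomorphic for $\Re(\sigma)>n/2-\eps$ and zero at $\sigma=n/2$. Since $C(n/2)=1$, we obtain from \eqref{eq:value} that $\Phi(z,f)=G_0(z)-C'(n/2)B(f)$.
\end{proof}

\begin{theorem}
\label{thm:psi}
There is a meromorphic modular form $\Psi$ on $\calH^+$ for $\Gamma_L$, of weight $-B(f)$ and with unitary multiplier system, such that $\dv(\Psi)=Z(f)$ and $-\log\|\Psi\|^2_{Pet}=\Phi(z,f)$.
\end{theorem}

\begin{proof}
Let $\partial$ be the holomorphic derivative on $\calH^+$ in a fixed non-zero direction, and let $\bar\partial$ be its conjugate. The vector
\[
x=\frac1{\sqrt2\,|y|}\Big(\partial w-\frac{(\partial w,\bar w)}{(w,\bar w)}\,w\Big)
\]
is non-zero and orthogonal to $w$ and $\bar w$, so it lies in $z^\perp\otimes\C$. From \eqref{eq:R} and $2|y|^2=-(w,\bar w)$ we get $\partial\log R=\sqrt2\,|y|\,(\lambda,x)/(\lambda,w)$ and
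\begin{equation}
\label{eq:levi}
R\,|\partial\log R|^2=|(\lambda,x)|^2,\qquad \partial\bar\partial\log R=-\partial\bar\partial\log|y|^2=|x|^2 .
\end{equation}
It follows that
\[
\partial\bar\partial\phi_\sigma(r)=-\partial\big((1+r)^{-\sigma}\bar\partial\log R\big)
=\frac{\sigma|(\lambda,x)|^2}{Q(\lambda_1)(1+r)^{\sigma+1}}-\frac{|x|^2}{(1+r)^\sigma},
\]
which is the general term of $J$.

Let $U$ be a relatively compact convex open subset of $\calH^+$. Let $\Pi(z)=\prod(\lambda,w)^{c(\lambda)}$, the product being taken over the finitely many $\lambda$ for which $(\lambda,w)$ has a zero on the closure of $U$. For each of these, $\phi_\sigma(r)+\log|(\lambda,w)|^2$ is smooth. Hence, for large $\Re(\sigma)$,
\begin{equation}
\label{eq:ddc}
\partial\bar\partial\big(G(z,\sigma)+\log|\Pi(z)|^2\big)=J(z,x,\sigma)
\end{equation}
as distributions on $U$. By Proposition \ref{prop:cont} and \eqref{eq:rec}, both $G+\log|\Pi|^2$ and $J$ are meromorphic in $\sigma$ with values in the continuous functions on all of $U$. So we may take constant terms at $\sigma=n/2$. Using Proposition \ref{prop:compare}, \eqref{eq:value}, and \eqref{eq:levi}, we find that the real continuous function
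\[
\Phi(z,f)+\log|\Pi(z)|^2-B(f)\log|y|^2
\]
is killed by $\partial\bar\partial$ for every direction. By Weyl's lemma it is pluriharmonic, so it equals $-2\Re(A)$ for a holomorphic function $A$ on $U$. Then $\Psi=e^A\Pi$ has divisor $Z(f)$ on $U$, and
\[
-\log\big(|\Psi|^2|y|^{-2B(f)}\big)=\Phi(z,f).
\]
This equation determines $\Psi$ up to a constant of modulus one. Exhausting $\calH^+$ by an increasing sequence of sets $U$, we obtain $\Psi$ on $\calH^+$. It is modular because $\Phi(z,f)$ is $\Gamma_L$-invariant.
\end{proof}

\begin{remark}
The method also applies when $f$ is only harmonic. Comparing residues in \eqref{eq:ddc} shows that the residue of $G$ is pluriharmonic, hence constant by Lemma \ref{lem:max}. Comparing constant terms then shows that $\Phi(z,f)$ is a Green function for $Z(f)$ with $\partial\bar\partial\Phi=\{\pr\tilde\Theta(\cdot,z,x),f\}-B(f)|x|^2$. This is the relation with the Kudla--Millson lift found in \cite[Theorem 1.2]{Br2}. We do not need it here.
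\end{remark}

\section{The multiplier system}
\label{sect:6}

The following statement is all that is missing for Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:finite}
The form $\Psi$ of Theorem \ref{thm:psi} has rational weight, and its multiplier system has finite order.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The components of $\calH\times H(\hat\Q)/K$ fall into finitely many $H(\Q)$-orbits, and the stabilizer of $\calH^+\times hK$ acts through a subgroup of $\Gamma_{hL}$. On one component in each orbit, define $\Psi$ by Theorem \ref{thm:psi} for the lattice $hL$. Transport it to each other component by $\Psi(\gamma z,\gamma h)=j(\gamma,z)^{-B(f)}\Psi(z,h)$, choosing one $\gamma\in H(\Q)$ and one branch of the power. Properties (ii) and (iii) hold everywhere, since $Z(f)$ and $\Phi$ are invariant. By Theorem \ref{thm:finite}, a power of $\Psi$ has integral weight and trivial multiplier system.
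\end{proof}

\subsection{The case $n>2$}

We use Kazhdan's theorem in the following form. A lattice in a connected Lie group whose Lie algebra is simple of real rank at least $2$ has property (T), and therefore has finite abelianization. The center of the group may be infinite. See \cite[Sections 1.3, 1.7, and 3.5]{BHV}.

\begin{proof}[Proof of Theorem \ref{thm:finite} for $n>2$]
Kazhdan's theorem applies to the inverse image $\hat\Gamma_L$ of $\Gamma_L$ in the universal cover of the identity component of $\SO(n,2)$. On this cover $\log j(\gamma,z)$ is a well defined additive cocycle. So
\[
\gamma\mapsto e^{B(f)\log j(\gamma,z)}\,\Psi(\gamma z)/\Psi(z)
\]
is a character of $\hat\Gamma_L$, and it must have finite order. A full rotation of a negative plane lifts to an element of $\hat\Gamma_L$ which acts trivially and has $\log j=\pm2\pi i$. Hence $e(B(f))$ is a root of unity, and $B(f)\in\Q$.
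\end{proof}

\subsection{The embedding trick}

Now let $n\leq2$. Let $P=\calO_F^{4-n}$ with the sum of squares as quadratic form, and put $\Lambda=L\oplus P$. This even lattice has signature $(4,2)$ at the first place. Its Weil representation is $\rho_\Lambda=\rho_L\otimes\rho_P$, and the relevant cusp forms have weight $3$. The theta series $\theta=\sum_{\xi\in P'}q^{Q(\xi)}\chi_\xi$ has weight $3-\kappa$ and representation $\rho_P$. We lift $f$ to $\Lambda$ by means of two lemmas.

\begin{lemma}
\label{lem:div}
If $g=\sum b(m,\mu)q^m\chi_\mu$ is a formal series with $g\otimes\theta\in S_{3,\rho_\Lambda}$, then $g\in S_{\kappa,\rho_L}$.
\end{lemma}

\begin{proof}
The series $\theta$ is a tensor power of the theta series $\vartheta$ of the rank one lattice $\calO_F$. Poisson summation in $\xi$ gives, with a constant $C>0$,
\begin{align*}
|\vartheta(\tau)|^2&=\sum_{\alpha\in\calO_F}\ \sum_{\xi\in\alpha/2+(2\frakd)^{-1}}e(\tr2\alpha\xi u)\,e^{-\pi\tr(4\xi^2v+\alpha^2v)}\\
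&=C\norm(v)^{-1/2}\sum_{\alpha,\beta\in\calO_F}e^{-\pi\sum_j|\alpha_j\tau_j+\beta_j|^2/v_j}\ \geq\ C\norm(v)^{-1/2}.
\end{align*}
So $|\theta|^2\norm(v)^{3-\kappa}$ is bounded below by a positive constant. In particular, the components $\theta_\eta$, for $\eta\in P'/P$, have no common zero.

The components $g_\eta=g\theta_\eta$ of the given cusp form satisfy $g_\eta\theta_{\eta'}=g_{\eta'}\theta_\eta$. Hence the quotients $g_\eta/\theta_\eta$ glue to a holomorphic function $g^*$ on $\H^d$, which transforms with weight $\kappa$ and representation $\rho_L$. By the lower bound, $|g^*|^2\norm(v)^\kappa$ is bounded, so $g^*$ is a cusp form. Finally, $(g-g^*)\theta_0=0$ as a formal series, and $\theta_0$ has constant term $1$. Looking at an exponent of least trace, we see that $g=g^*$.
\end{proof}

\begin{lemma}
\label{lem:rat}
The space $S_{3,\rho_\Lambda}$ has a basis with rational Fourier coefficients.
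\end{lemma}

\begin{proof}
Since $\Lambda$ has even rank, $\rho_\Lambda$ factors through $\SL_2(\calO_F/N)$ for some integer $N$ with $N\Lambda'\subset\Lambda$ and $NQ(\Lambda')\subset\frakd^{-1}$. Let $\iota$ be an automorphism of $\C$, with $e(1/N)^\iota=e(t/N)$. For $\gamma\in\SL_2(\calO_F/N)$ put $\gamma_t=\kzxz{t}{0}{0}{1}\gamma\kzxz{t}{0}{0}{1}^{-1}$. Let $g$ be a Hilbert cusp form of parallel integral weight and principal level $N$, and let $\iota$ act on its Fourier coefficients. By Shimura \cite[Section 1, in particular Theorem 1.5]{Sh1}, the series $g^\iota$ is again such a form, and $(g|\gamma)^\iota=g^\iota|\gamma_t$.

We claim that $\rho_\Lambda(\gamma)^\iota=\rho_\Lambda(\gamma_t)$. It suffices to check this on the generators $T_\beta$ and $ST_\beta S^{-1}$. For $T_\beta$ it is clear from \eqref{eq:weil}. The matrix entries of $\rho_\Lambda(ST_\beta S^{-1})$ are
\[
|\Lambda'/\Lambda|^{-1}\sum_{\eta\in\Lambda'/\Lambda}e\big(\tr(\beta Q(\eta)+(\eta,\mu-\mu'))\big).
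\]
Applying $\iota$ and substituting $t^{-1}\eta$ for $\eta$ replaces $\beta$ by $t^{-1}\beta$, as required.

Thus $S_{3,\rho_\Lambda}$ is stable under every $\iota$. Its reduced echelon basis, for any enumeration of the indices, is then fixed by every $\iota$, and so it is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite} for $n\leq2$]
Formal series make up the full dual of the space of harmonic Whittaker forms. If $f_\Lambda$ is a harmonic Whittaker form for $\Lambda$ with coefficients $c_\Lambda$, let $\theta^*f_\Lambda$ be the one for $L$ with coefficients
\[
\sum_{\xi\in P'}c_\Lambda(m+Q(\xi),\mu+\xi),\qquad m\gg0 .
\]
Only finitely many $(m,\xi)$ contribute, and $\{g,\theta^*f_\Lambda\}=\{g\otimes\theta,f_\Lambda\}$.

We claim that $f=\theta^*f_\Lambda$ for some weakly holomorphic $f_\Lambda$. Otherwise there is a formal series $g$ with $\{g,f\}\neq0$ such that $g\otimes\theta$ annihilates all weakly holomorphic $f_\Lambda$. The finite dimensional space $S_{3,\rho_\Lambda}$ equals its double annihilator, so it contains $g\otimes\theta$. By Lemma \ref{lem:div}, $g$ is a cusp form, which contradicts $\{g,f\}\neq0$. By Lemma \ref{lem:rat}, the conditions on $f_\Lambda$ are linear equations over $\Q$, so they have a rational solution. Clearing denominators, we obtain a weakly holomorphic $f_\Lambda$ with integral coefficients and $\theta^*f_\Lambda=Nf$ for some $N\geq1$.

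Using the same vectors $a,b$, we view $\calH^+$ inside the tube domain of $\Lambda$, and $\Gamma_L$ inside $\Gamma_\Lambda$. Let $\Psi_\Lambda$ be the form attached to $f_\Lambda$ by Theorem \ref{thm:psi}. By the case already settled, it has rational weight and a multiplier system of finite order. For $\Gamma_L$ the same is true of
\[
\Psi_\Lambda(z)\prod_{\xi\in P'\setminus\{0\}}(\xi,w(z))^{-c_\Lambda(\xi)},
\]
because the product is finite and each $(\xi,w(z))$ has weight $-1$ for $\Gamma_L$. Locally, this function is a unit times a product of factors $(\lambda+\xi,w)^{c_\Lambda(\lambda+\xi)}$ with $0\neq\lambda\in L'$ and $\xi\in P'$. On $\calH^+$ we have $(\lambda+\xi,w)=(\lambda,w)$, which is not identically zero. So the function restricts to a non-zero modular form $\Psi'$ on $\calH^+$. If $(\lambda,w)$ has a zero at all, then $Q(\lambda_1)>0$, so that $Q(\lambda)\gg0$ and $\sum_\xi c_\Lambda(\lambda+\xi)=Nc(\lambda)$. Hence $\dv(\Psi')=NZ(f)$.

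Consequently, $\Psi^N/\Psi'$ is a modular form of some real weight $l$ without zeros and poles. By \eqref{eq:levi}, the invariant function $\log\|\Psi^N/\Psi'\|^2_{Pet}$ is mapped to $-l|x|^2$ by $\partial\bar\partial$. So it or its negative is plurisubharmonic, and it is constant by Lemma \ref{lem:max}. It follows that $l=0$ and that $\Psi^N$ is a constant multiple of $\Psi'$. This proves the theorem.
\end{proof}

\end{document}
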